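\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}

\theoremstyle{definition}
\newtheorem*{REM}{Remark}

\def \A{\mathbb{A}}
\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \G{\mathbb{G}}
\def \v{\mathfrak{v}}
\def \k{{\bf k}}
\def \In{\textup{in}}
\def \gr{\textup{gr}}
\def \Proj{\textup{Proj}}

\begin{document}
\title{On complexity-one degenerations via projection to a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh, Manon and Murata proved that a finitely generated positively graded domain $R$ of dimension $d+1$ carries a homogeneous valuation of rank $d$ whose associated graded algebra is finitely generated. We give a short, elementary proof. The valuation is written down explicitly on a hypersurface subring $B \subset R$, and multiplication by one element of the conductor identifies $\gr(R)$ with an ideal of $\gr(B)$. The argument also extends to positive characteristic.
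\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
We work over an algebraically closed field $\k$, of characteristic $0$ except in Section \ref{sec-char-p}. Let $R = \bigoplus_{i \geq 0} R_i$ be a finitely generated graded domain with $R_0 = \k$ and $\dim(R) = d+1$, where $d \geq 1$. Order $\Z \times \Z^{d-1}$ lexicographically, with the order of the first factor reversed. The purpose of this paper is to give a simple proof of the main theorem of Kaveh, Manon and Murata \cite[Theorems 2 and 5.1]{KMM}.

\begin{THM} \label{th-intro-main}
The algebra $R$ has a homogeneous valuation $\v: R \setminus \{0\} \to \Z_{\geq 0} \times \Z^{d-1}$ of rank $d$, whose first component is the degree, such that $\gr_\v(R)$ is a finitely generated $\k$-algebra.
\end{THM}

In the language of \cite{KM}, the pair $(R, \v)$ has a finite \emph{Khovanskii basis}. As in \cite{KMM}, Anderson's construction \cite{Anderson} turns this into a geometric statement. Our proof also describes the special fiber up to normalization.

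\begin{CORO} \label{cor-intro-degen}
There is a flat degeneration over $\A^1$ of $\Proj(R)$ to the variety $\Proj(\gr_\v(R))$, on which the torus $\G_m^{d-1}$ acts faithfully. The normalization of $\gr_\v(R)$ is a polynomial ring in $d-1$ variables over a two-dimensional normal graded domain.
\end{CORO}

The proof in \cite{KMM} passes through $d-1$ successive degenerations. Each stage applies Bertini's theorem on a GIT quotient, keeps track of the unstable locus, and needs the finite generation of a symbolic Rees algebra. That finite generation rests on the unmixedness of integral closures of principal ideals and on the finiteness of normalization. The resulting rank one valuations are then concatenated.

We use none of this machinery, and there is no induction. The idea is that \emph{it is enough to treat hypersurfaces}. Choose a graded hypersurface ring $B \subset R$ over which $R$ is finite and birational, so that $cR \subset B$ for some $c \neq 0$. Any valuation $\v$ on $B$ extends to $R$, and
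$$\bar{c} \cdot \gr_\v(R) \subset \gr_\v(B).$$
If $\gr_\v(B)$ is Noetherian, then $\gr_\v(R)$ is therefore a finite module over it. On $B$ we take the valuation given by the lowest monomial in $d-1$ general coordinates. It degenerates the hypersurface to the cone over a plane section.

Besides basic facts about polynomial rings and field extensions, the proof of Theorem \ref{th-intro-main} uses only graded Noether normalization and Hensel's lemma. The one case of Bertini's theorem that we need concerns a single polynomial, and we include its short proof.

\begin{REM}
The closest earlier work is the treatment of Cohen--Macaulay rings in \cite[Section 4]{KMM} and \cite{KMM2}, which degenerates to the normal cone of a general curve section. Hypersurface rings are Cohen--Macaulay, and Proposition \ref{prop-hypersurface} below is a direct verification of that construction for them; see also the discussion of principal ideals in \cite[Section 1]{KMM2}. What we add is the reduction of the general theorem to this case.
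\end{REM}

\begin{REM}
Embedding a module in a Noetherian ring by multiplying with a nonzero element is a classical device. It underlies the usual proof that integral closures in separable extensions are finite, and it is applied to Veronese subrings in \cite[Lemma 6.2]{KMM}. For full rank homogeneous valuations, Ilten and Wrobel \cite[Section 2]{IW} study the effect of passing to the normalization or to a Veronese subring. Finiteness of extensions of associated graded rings of local rings is studied by Cutkosky \cite{Cutkosky}.
\end{REM}

The paper is organized as follows. Section \ref{sec-prelim} fixes notation and proves the conductor lemma. Section \ref{sec-hypersurface} treats hypersurfaces. Section \ref{sec-general} proves Theorem \ref{th-intro-main} and Corollary \ref{cor-intro-degen}. Section \ref{sec-char-p}, which is not needed for these, removes the assumption on the characteristic; this extension was suggested in \cite{KMM} but not verified there. The irreducibility lemma is in the appendix (Section \ref{sec-appendix}).

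\section{Preliminaries on valuations and conductors} \label{sec-prelim}
A \emph{valuation} on a $\k$-domain $R$ is a map $\v$ from $R \setminus \{0\}$ to a totally ordered abelian group that vanishes on $\k \setminus \{0\}$ and satisfies
$$\v(fg) = \v(f) + \v(g), \qquad \v(f+g) \geq \min\{\v(f), \v(g)\}.$$
We put $\v(0) = \infty$. The \emph{rank} of $\v$ is the rank of the group generated by its values on $R \setminus \{0\}$. A valuation extends to the fraction field by $\v(f/g) = \v(f) - \v(g)$.

The \emph{associated graded algebra} is $\gr_\v(R) = \bigoplus_a R_{\v \geq a} / R_{\v > a}$. For $f \neq 0$ we write $\bar{f}$ for the class of $f$ in the summand with $a = \v(f)$. Since $\bar{f}\bar{g} = \overline{fg} \neq 0$, the algebra $\gr_\v(R)$ is a domain. For a subspace $M \subset R$, let $\gr_\v(M) \subset \gr_\v(R)$ be the span of the $\bar{f}$ with $0 \neq f \in M$. When $M$ is a subalgebra, this is the associated graded algebra of the restriction of $\v$ to $M$.

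If $R$ is graded, $\deg(f)$ denotes the top degree of $f$. The valuation is \emph{homogeneous} if $\v(f)$ is always the least value of a homogeneous component of $f$. This is automatic when $\v$ takes values in $\Z \times \Z^{d-1}$ and its first component is $\deg$, because the components of $f$ then have distinct values.

\begin{lemma} \label{lem-conductor}
Let $\v$ be a valuation on $R$, and let $B \subset R$ be a subalgebra with $\gr_\v(B)$ Noetherian. Let $M \subset R$ be a $B$-submodule such that $cM \subset B$ for some $0 \neq c \in R$. Then $\gr_\v(M)$ is a finite $\gr_\v(B)$-module.
\end{lemma}
\begin{proof}
For $0 \neq f \in M$ we have $\bar{c}\bar{f} = \overline{cf} \in \gr_\v(B)$. Since $\gr_\v(R)$ is a domain, multiplication by $\bar{c}$ is an isomorphism of $\gr_\v(B)$-modules from $\gr_\v(M)$ onto an ideal of $\gr_\v(B)$. That ideal is finitely generated.
\end{proof}

\section{Hypersurface case} \label{sec-hypersurface}
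In this section we construct the valuation on a hypersurface with an irreducible plane section. Grade the polynomial ring $\k[x_0, \ldots, x_d, Y]$ by giving all the $x_i$ the same degree $m > 0$ and giving $Y$ any positive degree. Let $F$ be a homogeneous polynomial that is monic of degree $n \geq 1$ in $Y$. Put $F_0 = F(x_0, x_1, 0, \ldots, 0, Y)$ and
$$B = \k[x_0, \ldots, x_d, Y]/(F), \qquad C = \k[x_0, x_1, Y]/(F_0).$$
We write $z_i = x_{i+1}$ for $1 \leq i \leq d-1$, so that $C = B/(z_1, \ldots, z_{d-1})$. Let $e_1, \ldots, e_{d-1}$ be the standard basis of $\Z^{d-1}$.

\begin{prop} \label{prop-hypersurface}
Suppose $F_0$ is irreducible. Then $B$ has a valuation $\v$ with values in $\Z_{\geq 0} \times \Z^{d-1}$ and first component $\deg$, such that $\v(x_0) = (m, 0)$, $\v(z_i) = (m, e_i)$, and $\gr_\v(B)$ is isomorphic to the polynomial ring $C[Z_1, \ldots, Z_{d-1}]$.
\end{prop}
\begin{proof}
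Let $V \subset B$ be the span of the monomials $x_0^{i} x_1^{j} Y^{k}$ with $k < n$. Both $F$ and $F_0$ are monic of degree $n$ in $Y$. Hence each $f \in B$ has a unique expansion
$$f = \sum_{\alpha \in \Z_{\geq 0}^{d-1}} u_\alpha z^\alpha, \qquad u_\alpha \in V,$$
and the quotient map $B \to C$, $f \mapsto [f]$, restricts to an isomorphism of graded vector spaces $V \cong C$.

By a \emph{term} we mean an element $uz^\alpha$ with $u \in V$ nonzero and homogeneous. Its \emph{weight} is $(\deg(uz^\alpha), \alpha)$. Every $f \neq 0$ is uniquely a sum of terms of distinct weights. If $uz^\alpha$ is the one of least weight, let $\v(f)$ be that weight and put $\In(f) = [u]Z^\alpha \in C[Z]$. It is immediate that $\v(f+g) \geq \min\{\v(f), \v(g)\}$, that the first component of $\v$ is $\deg$, and that $x_0$ and the $z_i$ have the stated values. Also $\In$ induces a linear isomorphism $\bigoplus_a B_{\v \geq a}/B_{\v > a} \cong C[Z]$.

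It remains to check multiplicativity. Given terms $uz^\alpha$ and $u'z^\beta$, expand $uu' = \sum_\gamma w_\gamma z^\gamma$ with $w_\gamma \in V$. All nonzero summands are homogeneous of the same degree, and $[w_0] = [u][u']$ is nonzero because $C$ is a domain. Thus
$$(uz^\alpha)(u'z^\beta) = w_0 z^{\alpha + \beta} + \sum_{\gamma \neq 0} w_\gamma z^{\alpha + \beta + \gamma}.$$
The weight of the first term on the right is the sum of the two given weights, and the other terms have greater weight. Multiplying out term by term, we get $\v(fg) = \v(f) + \v(g)$ and $\In(fg) = \In(f)\,\In(g)$ for all nonzero $f, g \in B$.
\end{proof}

\section{Existence of the valuation in general} \label{sec-general}
We now prove the following form of Theorem \ref{th-intro-main}.

\begin{theorem} \label{th-main}
Let $R$ be as in the introduction. Then $R$ contains a graded subalgebra $B$ of the kind considered in Proposition \ref{prop-hypersurface}, whose valuation extends to a homogeneous rank $d$ valuation $\v: R \setminus \{0\} \to \Z_{\geq 0} \times \Z^{d-1}$ with first component $\deg$. The algebra $\gr_\v(R)$ is finite over $\gr_\v(B) \cong C[Z_1, \ldots, Z_{d-1}]$ and has the same fraction field. In particular it is finitely generated.
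\end{theorem}

The subalgebra comes from the classical projection to a hypersurface. We give the argument because $R$ need not be generated in degree one.

\begin{lemma} \label{lem-projection}
There are algebraically independent elements $x_0, \ldots, x_d \in R_m$, for some $m > 0$, and a homogeneous $y \in R$ of positive degree, such that $R$ is finite over $P = \k[x_0, \ldots, x_d]$ and $P[y]$ has the same fraction field as $R$.
\end{lemma}
\begin{proof}
By graded Noether normalization \cite[Theorem 1.5.17]{BH}, $R$ is finite over a polynomial ring $P$ generated by $d+1$ homogeneous elements $x_i$. Replacing the $x_i$ by powers, we may assume their degrees are equal. Let $K \subset L$ be the fraction fields of $P \subset R$.

The degrees of quotients of nonzero homogeneous elements of $R$ form a group $e\Z$ with $e > 0$. Let $W \subset L$ be the $\k$-vector space of such quotients of degree $e$, together with $0$. It generates the field $L$: if $0 \neq \tau \in W$ and $f \in R_{je}$, then $f = (f\tau^{1-j})\tau^{j-1}$ with $f\tau^{1-j} \in W$. The finite separable extension $L/K$ has only finitely many intermediate fields, and each one other than $L$ meets $W$ in a proper subspace. Since $\k$ is infinite, some nonzero $\theta \in W$ avoids these subspaces, and then $L = K(\theta)$.

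Write $\theta = f/g$ with $f, g \in R$ homogeneous. Being integral over $P$, the element $g$ divides in $R$ a nonzero element of $P$. It then divides a nonzero homogeneous component $a \in P$ of that element. Take $y = a\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Take $P$ and $y$ from Lemma \ref{lem-projection} and put $B = P[y]$. Let $F$ be the minimal polynomial of $y$ over the fraction field of $P$, and let $n$ be its degree. Since $P$ is integrally closed, $F \in P[Y]$, and division by $F$ gives $B \cong P[Y]/(F)$. Give $Y$ the degree of $y$. The component of $F$ of degree $n \deg(y)$ is monic of degree $n$ in $Y$ and vanishes at $y$, so it equals $F$. Thus $F$ is homogeneous.

The polynomial $F$ is irreducible and separable. By Lemma \ref{lem-Bertini}, a linear change of the $x_i$ makes $F_0$ irreducible. The new $x_i$ are again homogeneous of degree $m$, so Proposition \ref{prop-hypersurface} gives a valuation $\v$ on $B$ with $\gr_\v(B) \cong C[Z]$.

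Now $R$ is a finite $B$-module contained in the fraction field of $B$. A common denominator $0 \neq c \in B$ of its generators satisfies $cR \subset B$. The extension of $\v$ to $R$ is given by
$$\v(f) = \v(cf) - \v(c).$$
Its first component is $\deg(cf) - \deg(c) = \deg(f)$, so it is homogeneous. It has rank $d$ because the values $(m, 0), (m, e_1), \ldots, (m, e_{d-1})$ are linearly independent. By Lemma \ref{lem-conductor} with $M = R$, the algebra $\gr_\v(R)$ is finite over $\gr_\v(B)$. The fraction fields agree because $\bar{c} \cdot \gr_\v(R) \subset \gr_\v(B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro-degen}]
By \cite[Proposition 5.1]{Anderson}, when $\gr_\v(R)$ is finitely generated there is a finitely generated graded flat $\k[t]$-algebra $\mathcal{A}$ with $\mathcal{A}[t^{-1}] \cong R[t, t^{-1}]$ and $\mathcal{A}/(t) \cong \gr_\v(R)$. The degeneration is $\Proj(\mathcal{A}) \to \A^1$. The $\Z^{d-1}$-grading of $\gr_\v(R)$ defines the torus action. It is faithful on $\Proj(\gr_\v(R))$ because the rational function $\bar{z}_i/\bar{x}_0$ has weight $e_i$. By Theorem \ref{th-main}, the normalization of $\gr_\v(R)$ is that of $C[Z]$, namely $\tilde{C}[Z]$ with $\tilde{C}$ the normalization of $C$.
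\end{proof}

\section{Positive characteristic case} \label{sec-char-p}
In the proof of Theorem \ref{th-main}, the characteristic served only to make the extension $L/K$ in Lemma \ref{lem-projection} separable. This can be arranged on a Veronese subring.

\begin{prop}
Theorem \ref{th-intro-main} holds over an algebraically closed field of any characteristic.
\end{prop}
\begin{proof}
Choose $m > 0$ such that $R' = \bigoplus_i R_{im}$ is generated by $R_m$. A finitely generated domain over an infinite perfect field has a Noether normalization by linear combinations of given generators, for which the extension of fraction fields is separable \cite[Chapter V, Theorem 8]{ZS}. Applying this to $R'$ and a basis of $R_m$, we see that the proof of Theorem \ref{th-main} works for $R'$. Let $\v$ be the resulting valuation.

Since $R$ is integral over $R'$, the valuation extends to $R$ with values in $\Q \times \Q^{d-1}$. For homogeneous $f \neq 0$ we have $\v(f) = \v(f^m)/m$, which lies in $\{\deg(f)\} \times \frac{1}{m}\Z^{d-1}$. Hence the value of any nonzero element is that of its top component. After multiplying the last $d-1$ coordinates by $m$, we have a homogeneous rank $d$ valuation with values in $\Z_{\geq 0} \times \Z^{d-1}$ and first component $\deg$.

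Finally, we argue as in \cite[Lemma 6.2]{KMM}. We have $\gr_\v(R) = \bigoplus_{j=0}^{m-1} \gr_\v(M_j)$, where $M_j = \bigoplus_i R_{im+j}$. If $0 \neq h \in M_j$, then $h^{m-1}M_j \subset R'$. By Lemma \ref{lem-conductor}, each $\gr_\v(M_j)$ is finite over the finitely generated algebra $\gr_\v(R')$.
\end{proof}

\section{Appendix: A lemma on irreducibility of plane sections} \label{sec-appendix}
The following case of Bertini's theorem holds in every characteristic. The method of proof, by power series roots, is familiar from work on polynomial factorization; see for example \cite{Kaltofen, Lecerf}. We write $x = (x_0, \ldots, x_d)$, with $d \geq 1$.

\begin{lemma} \label{lem-Bertini}
Let $F \in \k[x][Y]$ be irreducible and monic in $Y$, with nonzero discriminant. Then after an invertible linear change of the $x_i$, the polynomial $F(x_0, x_1, 0, \ldots, 0, Y)$ is irreducible.
\end{lemma}
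\begin{proof}
Choose $p \in \k^{d+1}$ at which the discriminant does not vanish. Put $G(x, Y) = F(p + x, Y)$, let $n$ be its degree in $Y$, and let $N$ be its total degree in $x$. The $n$ roots of $G(0, Y)$ are simple, so Hensel's lemma gives
$$G = \prod_{i=1}^n (Y - \phi_i), \qquad \phi_i \in \k[[x]].$$
For $\emptyset \neq I \subsetneq \{1, \ldots, n\}$ put $G_I = \prod_{i \in I}(Y - \phi_i)$. If the monic polynomial $G_I$ lay in $\k[x][Y]$, then by uniqueness of division with remainder it would divide $G$ in $\k[x][Y]$. This is impossible because $G$ is irreducible. So some coefficient of $G_I$ is not a polynomial, and therefore has a nonzero homogeneous component $h_I(x)$ of degree greater than $N$. Choose $q \in \k^{d+1}$ with $h_I(q) \neq 0$ for all $I$.

We claim that $G(tq, Y) = F(p + tq, Y)$ is irreducible in $\k[t, Y]$. Otherwise it has a factor $H$ that is monic in $Y$ with $0 < \deg_Y(H) < n$, and necessarily $\deg_t(H) \leq N$. Unique factorization in $\k((t))[Y]$ gives $H = G_I(tq, Y)$ for some $I$. But $t^{\deg(h_I)}$ occurs in $G_I(tq, Y)$, since $h_I(q) \neq 0$. This contradicts $\deg(h_I) > N$ and proves the claim.

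Now choose linear coordinates in which $p$ and $q$ lie in the plane $x_2 = \cdots = x_d = 0$. If $F(x_0, x_1, 0, \ldots, 0, Y)$ were reducible, it would be a product of two monic polynomials of positive degree in $Y$. Substituting $x = p + tq$ would then contradict the claim.
\end{proof}

\end{document}
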